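# Quadratic speedup of Hopfield networks built from two-component Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Byrnes, Koyama, Yan and Yamamoto related a network of two-component Bose-Einstein condensates (BECs), with $N$ bosons per site, to a stochastic Hopfield network, and obtained a speedup of order $N$. We raise the speedup to order $N^2$ within the same cooling model and prove that this is optimal. With an on-site interaction, the network reproduces the annealing dynamics of any Ising model $(N+1)^2/4$ times faster. If the spins must be read at amplitude $W$, with $1\ll W\ll N$, the best speedup per update is asymptotically $N^2/4W$, and we give a protocol that attains it. Feedback alone yields the stochastic continuous Hopfield equation as an exact limit, with speedup $N^{2-\epsilon}$. We also prove that, in the presence of a local minimum, the original network has no annealing speedup that grows with $N$.

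## 1. Introduction

A physical system that loses energy to its surroundings performs a minimization, and can serve as a computer if its energy encodes a problem of interest. The usual target is the Ising Hamiltonian

$$H_P(\sigma)=\frac12\sum_{i,j=1}^M J_{ij}\sigma_i\sigma_j+\sum_{i=1}^M\lambda_i\sigma_i,\qquad \sigma_i=\pm1, \tag{1}$$

with $J$ symmetric and $J_{ii}=0$. Its ground states solve NP-hard problems, and its local minima are the memories of a Hopfield network [1]. How fast such a computer runs depends on how fast its spins can flip.

Byrnes, Yan and Yamamoto proposed replacing each spin by a condensate of $N$ bosons, so that final state stimulation accelerates the cooling [2]. With Koyama they then compared this device with the continuous Hopfield model [3]. From mean-field and diffusion approximations and numerical tests, they concluded that annealing and pattern completion become about $N$ times faster. Later work has used superradiant ensembles to enlarge the capacity of associative memories [4], qubit ensembles to suppress errors in adiabatic computation [5], and coherent effects to accelerate retrieval [6]. To our knowledge, $N$ remains the best speedup claimed for these networks.

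For a single ensemble, more is known. The transition at the centre of the Dicke ladder is enhanced by $(N+1)^2/4$ [7]. Higgins *et al.* proposed confining the dynamics to this transition to obtain superabsorption [8]. The same pair of levels, isolated by a quadratic interaction and a selective bath, has been used for a heat engine [9] and for erasing a bit [10]. General bounds on collective jump rates are given in Refs. [11, 12]. We borrow this confinement idea. What these works leave open is how fast an interacting network can compute, and how much speed survives when the detectors cannot resolve single bosons.

In this paper we answer both questions for the master equation of Ref. [3]. We show that the full quadratic factor carries over to every Ising instance and annealing schedule (Theorems 1 and 2), and nearly so to the continuous Hopfield model (Theorem 3). We prove matching limits for static Hamiltonians (Theorem 4) and find the optimal speed at each readout amplitude (Theorem 5). Finally, we show that the factor $N$ of Ref. [3] does not extend from descent to annealing (Theorem 6). No mean-field closure or numerical evidence is used.

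## 2. Bose-Einstein condensate networks with on-site interactions

Each of $M$ sites holds $N$ bosons in two internal states. We take $N$ odd. The population difference on site $i$ is $S_i\in\{-N,-N+2,\dots,N\}$, and the logical spin is $\operatorname{sgn}S_i$.

The bath transfers one boson at a time. The step between $S_i=m-1$ and $S_i=m+1$ carries the stimulation factor $(k+1)(N-k)$, where $k=(N+m-1)/2$. This equals

$$c(m)=\frac{(N+1)^2-m^2}{4},\qquad N\le c(m)\le K:=\frac{(N+1)^2}{4}\le N^2. \tag{2}$$

A step that changes the energy by $\Delta H$ occurs at the rate

$$w=\frac{2\alpha\,c(m)}{1+e^{\beta\Delta H}}, \tag{3}$$

where $\alpha$ sets the coupling to the bath and $\beta$ is the inverse temperature. For a site in a field $B_i$ we have $\Delta H=\pm2B_i$. The rates are then $\alpha(1\pm\gamma_i)c(S_i\pm1)$ with $\gamma_i=\tanh(-\beta B_i)$, which are the weights of Ref. [3]. A *speedup* always means a comparison with $N=1$ at the same $\alpha$.

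We consider the Hamiltonian

$$H_U(S)=U\sum_iS_i^2+\frac12\sum_{i,j}J_{ij}S_iS_j+\sum_i\lambda_iS_i. \tag{4}$$

As in Ref. [3], the last two terms can be produced by feeding back the fields $B_i(S)=\sum_jJ_{ij}S_j+\lambda_i$. The first term is the collisional nonlinearity of a two-component condensate [13], which Ref. [2] neglects. It is a constant for $N=1$, but for $N>1$ it decides where on the ladder the computation takes place. We write

$$h=\max_i\Big(\sum_j|J_{ij}|+|\lambda_i|\Big),$$

and call $Q=\{-1,1\}^M$ the *core*. On the core, $H_U=H_P+UM$.

## 3. Equivalence to Hopfield models

### 3.1. Definition of the Hopfield models

The *discrete* stochastic Hopfield network is the Glauber dynamics [14] of (1), that is, the case $N=1$ of (3). Each spin is redrawn at rate $2\alpha$ with probabilities proportional to $e^{-\beta B_i\sigma_i}$. The equilibrium distribution is $\mu\propto e^{-\beta H_P}$.

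The *continuous* network [15], with additive noise of strength $\Theta>0$, is

$$dv_i=f_i(v)\,ds+\sqrt{2\Theta}\,d\xi_i,\qquad f_i(v)=-v_i-\sum_jJ_{ij}\phi(v_j)-\lambda_i. \tag{5}$$

Here $\phi$ is a Lipschitz activation function such as $\tanh$, the $\xi_i$ are independent Brownian motions, and $s=t/C$ is time in units of the time constant $C$.

For any static Hamiltonian, the rates (3) satisfy detailed balance with respect to $\pi\propto e^{-\beta H}$. The relaxation time, or inverse spectral gap, is

$$t_{\rm rel}=\sup_u\frac{\operatorname{Var}_\pi u}{\mathcal E(u)},\qquad \mathcal E(u)=\sum_{\{S,S'\}}2\alpha\,c\;\psi\big(\pi(S),\pi(S')\big)\,[u(S)-u(S')]^2. \tag{6}$$

The sum runs over pairs joined by one step, $c$ is the factor (2) of that step, and $\psi(p,q)=pq/(p+q)$. For $N=1$ with equilibrium distribution $\nu$ we write $\mathcal E_\nu$ and $t_G(\nu)$. We abbreviate $t_G=t_G(\mu)$.

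### 3.2. Dynamics on a single site

In a field, the rates $\alpha(1\pm\gamma)c(S\pm1)$ give $S$ the exact drift and mean square increment per unit time

$$b=\alpha\big[\gamma\,(N(N+2)-S^2)-2S\big],\qquad d=\alpha\big[2(N(N+2)-S^2)-4\gamma S\big]. \tag{7}$$

Near $S=0$ the drift is of order $\alpha N^2$. The time scale $1/\alpha N$ of Ref. [3] arises because the spin has to travel a distance of order $N$.

Let $W$ be odd. A site that moves from $-W$ to $W$ with every step at its largest rate $2\alpha c(m)$ takes a mean time

$$\tau_W=\sum_{m\ {\rm even},\ |m|<W}\frac1{2\alpha c(m)}=\frac{\Lambda_{(N+W)/2}-\Lambda_{(N-W)/2}}{\alpha(N+1)},\qquad \Lambda_n=\sum_{j=1}^n\frac1j. \tag{8}$$

The second form follows by partial fractions. Thus $\tau_1=1/2\alpha K$, while $\tau_N\simeq\ln N/\alpha N$ is the familiar superradiant time scale [16].

The slowest of these steps has rate $\rho_W=2\alpha c(W-1)$. From (2), $c(W-1)/c(W-1-2l)\ge1/(1+l)$ for $0\le l<W$. If $W\le N/2$, each of these ratios is also at least $3/4$. Summing over $l$ gives

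$$\rho_W\tau_W\ge\Lambda_W,\qquad\text{and}\qquad \rho_W\tau_W\ge 3W/4\ \text{ if } W\le N/2. \tag{9}$$

We will use a standard tail bound. If $T$ is a sum of independent exponential variables with rates at least $\rho$ and total mean $\tau$, then for $x>0$

$$\Pr\big(T>\tau+\sqrt{2x\tau/\rho}+x/\rho\big)\le e^{-x},\qquad \Pr\big(T<\tau-\sqrt{2x\tau/\rho}\big)\le e^{-x}. \tag{10}$$

These are the Chernoff bounds for a sub-gamma variable [17, Sec. 2.4]. They apply because $\ln\mathbb Ee^{\theta(T-\tau)}$ is at most $\theta^2\tau/[2(\rho-\theta)]$ for $0<\theta<\rho$, and at most $\theta^2\tau/2\rho$ for $\theta<0$.

### 3.3. Interconnected BECs

We first compare entire trajectories.

**Theorem 1.** *Let $J(t)$, $\lambda(t)$ and $\beta(t)\ge\beta_0$ be a schedule for the discrete network on $0\le t\le t_A$. Let $h$ be its largest value over the schedule, and let $U>h/4$. Start the network (4) in the same state of $Q$ and run the schedule $K$ times faster. The two processes can be coupled so that $S(t/K)=\sigma(t)$ for all $t\le t_A$, except with probability at most*

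$$2\alpha Mt_A\,e^{-\beta_0(8U-2h)}. \tag{11}$$

*Proof.* A step within $Q$ has $c=K$ and $\Delta H_U=\Delta H_P$. Its rate is therefore exactly $K$ times the Glauber rate. Each of the $M$ steps out of $Q$ takes some $|S_i|$ from 1 to 3 and costs at least $8U-2h$. The total exit rate is thus at most $2\alpha KMe^{-\beta_0(8U-2h)}$. Let the two processes make the same flips until the first exit, and integrate the exit rate over the time $t_A/K$. ∎

At zero temperature the equivalence is exact. The hot stage of an anneal can be realized by weakening $J$ and $\lambda$ at fixed $\beta$, so $\beta_0$ need not be small.

The bound (11) grows with the run time, which for a hard instance is exponential in $M$. The next result shows that equilibration needs no such growth of $U$. It accounts for all excursions from the core, including those in which one displaced site pushes others outwards.

**Theorem 2.** *Let $0<\delta<1$ and suppose that*

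$$\beta(8U-6h)\ge\ln\frac{64M^2N^2}{\delta}. \tag{12}$$

*Then the equilibrium distribution of (4) satisfies $\pi(Q)\ge1-\delta$ and $\pi(\,\cdot\,|Q)=\mu$, and*

$$t_{\rm rel}\le(1+\delta)\frac{t_G}{K}+\frac{2}{\alpha N}. \tag{13}$$

*Proof.* Put $D=8U-6h$, $\eta=e^{-\beta D}$ and $z=8MN$, so that $\eta\le\delta/z^2$. Define the levels $r_i=(|S_i|-1)/2$ and $R=\max_ir_i$.

Suppose a site steps outwards from level $r$ while all other sites are at levels at most $r+1$. Then $|B_i|\le h(2r+3)$, so

$$\Delta H_U\ge8U(r+1)-2h(2r+3)\ge(r+1)D\ge D. \tag{14}$$

Read in reverse, (14) says that moving a site at the top level $R\ge1$ inwards lowers the energy by at least $D$. Repeating such moves gives $\pi(S)\le\pi(\operatorname{sgn}S)\,\eta^{\sum_ir_i}$. Also $\pi(\sigma)=\pi(Q)\mu(\sigma)$ on the core. The equilibrium distribution $\nu$ of $\operatorname{sgn}S$ therefore obeys

$$\pi(Q)\,\mu\le\nu\le(1-\eta)^{-M}\pi(Q)\,\mu. \tag{15}$$

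Summing over $\sigma$ gives $\pi(Q)\ge(1-\eta)^M\ge1-\delta$.

For (13) we use the Lyapunov method for Poincaré inequalities [18]. Let $L$ be the generator of the process and set $F=\sum_iz^{r_i}$. Suppose first that $R\ge1$, with $n$ sites at level $R$. Then:

- Each of these $n$ sites steps inwards at a rate of at least $\alpha N$, lowering $F$ by at least $\frac78z^R$.
- By (14), an outward step from level $R-1$ or $R$ contributes at most $2\alpha K\eta z^{R+1}\le2\alpha Kz^{R-1}$ to $LF$.
- An outward step from a lower level contributes at most $2\alpha Kz^{R-1}$.

Each site has at most one outward step, so these steps together contribute at most $2\alpha KMz^{R-1}\le\frac14\alpha Nz^R$. No other step increases $F$. Since $F\le\frac98nz^R$, we obtain $-LF/F\ge\alpha N/2$ outside $Q$. On $Q$ we have $F=M$, and $LF/F\le2\alpha K\eta z\le\delta\alpha N/2$.

For any two states and any function $u$,

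$$\Big(\frac{u^2}{F}-\frac{u'^2}{F'}\Big)(F-F')\le(u-u')^2 ,$$

where primes denote values at the second state. Summing over steps and using detailed balance gives $\pi(-u^2LF/F)\le\mathcal E(u)$. Hence

$$\pi(u^21_{Q^c})\le\delta\,\pi(u^21_Q)+\frac{2}{\alpha N}\mathcal E(u). \tag{16}$$

Now shift $u$ by a constant so that its mean under $\mu$ vanishes. The steps within $Q$ contribute exactly $\pi(Q)K\mathcal E_\mu(u)$ to $\mathcal E(u)$. Thus

$$\pi(u^21_Q)=\pi(Q)\operatorname{Var}_\mu u\le\frac{t_G}{K}\,\mathcal E(u).$$

Combining this with (16) and $\operatorname{Var}_\pi u\le\pi(u^2)$ proves (13). ∎

The second term of (13) is additive and independent of the instance. Whenever $t_G\gg N/\alpha$, the full factor $K$ is obtained.

### 3.4. Stochastic continuous Hopfield network

Ref. [3] identifies $S_i/N$ with the output of a Hopfield amplifier, and notes that the two equations of motion differ in detail. They agree exactly in a limit if we instead identify the population difference with the *input* voltage. This needs no on-site interaction.

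**Theorem 3.** *Let $U=0$, fix $0<\beta<\infty$, and apply the feedback fields $B_i=-f_i(S/W)/(\beta\Theta W)$. Let $N,W\to\infty$ with $W/N\to0$ and $S(0)/W\to v(0)$. Then $S(Cs)/W$ converges in distribution to the solution of (5), with time constant*

$$C=\frac{\Theta W^2}{\alpha N^2}. \tag{17}$$

*Proof.* Here $\gamma_i=\tanh(f_i/\Theta W)$. By (7), the drift of $v_i=S_i/W$ per unit $s$ is

$$\frac{\Theta W}{N^2}\Big[\big(N(N+2)-W^2v_i^2\big)\tanh\frac{f_i(v)}{\Theta W}-2Wv_i\Big]\longrightarrow f_i(v).$$

Its mean square increment per unit $s$ is $Cd/W^2\to2\Theta$. Both limits are uniform for bounded $v$. Different sites never jump together, and the jump size $2/W$ tends to zero. Equation (5) is well posed because $f$ is Lipschitz. Vanishing jumps, locally uniform convergence of the drift and covariance, and a well-posed limit together imply convergence in distribution [19, Ch. 7, Theorem 4.1]. ∎

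Choosing $W=N^{\epsilon/2}$ gives $C\propto N^{-2+\epsilon}$, compared with $N^{-1}$ in Ref. [3]. Detector errors that are uniformly $o(W)$ leave both limits in the proof unchanged.

## 4. Limits to the speedup

### 4.1. Static Hamiltonians

One might hope to improve on (13) by using the remaining levels to open additional paths between logical states. The following bound rules this out, instance by instance.

**Theorem 4.** *Let $H$ be any real function of $S$, and let $\nu$ be the equilibrium distribution of $\operatorname{sgn}S$. For the rates (3) and any site $i$,*

$$t_{\rm rel}\ge\max\Big\{\frac{t_G(\nu)}{K},\ \frac1{4\alpha N},\ \frac{\operatorname{Var}_\pi S_i}{4\alpha K}\Big\}. \tag{18}$$

*Proof.* We use three trial functions in (6).

First take $u=g(\operatorname{sgn}S)$. Only steps between $S_i=-1$ and $S_i=1$ contribute, and these have $c=K$. The steps joining two given sign patterns $\sigma,\sigma'$ have distinct endpoints. The function $\psi$ is increasing, and it is superadditive because it is concave and homogeneous. The sum of $\psi(\pi(S),\pi(S'))$ over these steps is therefore at most $\psi(\nu(\sigma),\nu(\sigma'))$. Thus $\mathcal E(u)\le K\mathcal E_\nu(g)$, while $\operatorname{Var}_\pi u=\operatorname{Var}_\nu g$.

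Next, one of the events $S_i=N$ and $S_i=-N$ has probability $p\le1/2$. Its indicator has variance at least $p/2$ and $\mathcal E\le2\alpha Np$.

Finally take $u=S_i$. Each state belongs to at most two steps of site $i$, and $\psi(p,q)\le(p+q)/4$. Hence $\mathcal E(u)\le4\alpha K$. ∎

So the first term of (13) is optimal up to the factor $1+\delta$, and the second up to a constant. For the network (4) itself, (15) gives

$$\operatorname{Var}_\nu g\ge\pi(Q)\operatorname{Var}_\mu g,\qquad \mathcal E_\nu(g)\le(1-\eta)^{-M}\pi(Q)\,\mathcal E_\mu(g).$$

Therefore $t_G(\nu)\ge(1-\delta)t_G$, and under (12)

$$(1-\delta)\frac{t_G}{K}\le t_{\rm rel}\le(1+\delta)\frac{t_G}{K}+\frac2{\alpha N}. \tag{19}$$

### 4.2. Finite detector resolution

Theorems 1 and 2 require the couplings to respond to a single boson. Suppose instead that a detector can report the sign of $S_i$ only when $|S_i|\ge W$, where $W\ge3$ is odd. By the last bound in (18), a static network in which a spin fluctuates between $\pm W$ relaxes in a time of at least order $W^2/\alpha N^2$. A clocked network can update its spins a factor of order $W$ faster. As in the parametron [20], we reset each element, let it choose a sign, and then amplify the choice.

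For $y=1$ or $y=W$, let $V_y(S)$ be an even on-site potential that rises by at least $D+2h$ on every step taking $|S|$ further from $y$. Here $D>0$ is a parameter. Sufficiently large multiples of $S^2$ and $(S^2-W^2)^2$ are examples.

A cycle starts with all $|S_i|=W$. The signs $\sigma$ are read once, and the fields $B_i(\sigma)$ are held fixed for the cycle. The sites in a chosen set $A$ are placed in $V_1$ for a first stroke and in $V_W$ for a second. All other sites stay in $V_W$. The controller supplies no randomness.

**Theorem 5.** *(a) Under any control of the energies, including arbitrary feedback, the time to take a site from $-W$ to $W$ has mean at least $\tau_W$. For every $x>0$, it is smaller than $\tau_W-\sqrt{2x\tau_W/\rho_W}$ with probability at most $e^{-x}$.*

*(b) Let $0<\delta<1$ and $x=\ln(4M/\delta)$, and suppose that*

$$t_c=\tau_W\Big(1+\sqrt{\frac{2x}{\rho_W\tau_W}}\Big)^2,\qquad \beta D\ge\ln\frac{8\alpha KMt_c}{\delta}. \tag{20}$$

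*Then a cycle of duration $t_c$ performs the following update, with total variation error at most $\delta$. Every site ends at $|S_i|=W$. The signs in $A$ are redrawn independently with probabilities proportional to $e^{-\beta B_i\sigma_i}$, and the other signs are unchanged.*

*Proof.* (a) After first reaching $m-1$, the site must cross to $m+1$. The rate of this step never exceeds $2\alpha c(m)$, whatever the history. Conditionally on the past, the time between these first arrivals therefore stochastically dominates an exponential variable of that rate. The total time dominates a sum of independent exponentials of mean $\tau_W$, and (10) applies.

(b) Consider an ideal process in which steps down the potential have rate $2\alpha c$, steps up it have rate zero, and the central step keeps its rate (3). Every non-central step has $|\Delta H|\ge D$, so its ideal and true rates differ by at most $2\alpha Ke^{-\beta D}$. A site has at most two available steps. The two processes can therefore be coupled to agree throughout the cycle, except with probability $4\alpha KMt_ce^{-\beta D}\le\delta/2$.

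In the ideal process the sites are independent, and those outside $A$ do not move. Since $V_y$ is even, the central step is equivalent to redrawing the sign at rate $2\alpha K$ from the distribution proportional to $e^{-\beta B_i\sigma_i}$.

In the first stroke, a site in $A$ descends to $|S_i|=1$ and waits for its first redraw. This takes a sum of independent exponential times with rates $2\alpha c(m)$, $m=W-1,\dots,2,0$. In the second stroke it climbs to $|S_i|=W$, with rates $2\alpha c(m)$, $m=2,\dots,W-1$. The two means add up to $\tau_W$.

Allow each stroke its mean plus $\sqrt{2x\tau_W/\rho_W}+x/\rho_W$. The total is $t_c$. By (10), all sites complete both strokes except with probability $2Me^{-x}=\delta/2$.

The rates at which $|S_i|$ changes, and the rate of redraws, do not depend on the sign. All event times are therefore independent of the values drawn. The final sign is the last value drawn before the site leaves $|S_i|=1$, so it has the required distribution. ∎

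By (9), $t_c/\tau_W\to1$ as $W\to\infty$ at fixed $M$ and $\delta$. Parts (a) and (b) then match, including the constant. A single spin is redrawn in a mean time $1/2\alpha$, so the optimal speedup per update is $1/(2\alpha\tau_W)$. Table 1 lists its values.

| Readout amplitude $W$ | Optimal speedup per update |
|---|---|
| $1$ | $(N+1)^2/4$ |
| $1\ll W\ll N$ | $\simeq N^2/4W$ |
| $\kappa N$, with $0<\kappa<1$ | $\simeq N/(4\operatorname{artanh}\kappa)$ |
| $N$ | $\simeq N/(2\ln N)$ |

*Table 1. Speedup against readout amplitude. The first row is attained in Theorem 1 and the others in Theorem 5.*

A detector limited to the shot-noise scale $W\simeq\sqrt N$ still permits a speedup of $N^{3/2}/4$. If $A$ contains no coupled pair, the cycle is a block update of a Gibbs sampler for $\mu$. A sweep then takes one cycle for each colour of the interaction graph. If $A$ contains every site, the cycle is the synchronous Hopfield update.

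The first stroke, timed for $W=N$ and with the couplings switched off, also brings any initial state into the core. This takes a time $O(\ln(MN/\delta)/\alpha N)$, and is paid only once before applying Theorem 1.

### 4.3. Annealing without the on-site term

We now return to the original network, with $U=0$ and linear feedback. Following Ref. [2], we multiply the local fields by $N$, so that $B_i(S)=\sum_jJ_{ij}S_j+N\lambda_i$ and the fully polarized ground states are those of (1). As in Ref. [3], the initial distribution is uniform over all configurations $S$.

**Theorem 6.** *Let $\sigma$ be a strict local minimum of (1). Put*

$$g=\min_i\Big[-\sigma_i\Big(\sum_jJ_{ij}\sigma_j+\lambda_i\Big)\Big]>0,\qquad a=\frac{g}{2h}.$$

*For every schedule $\beta(t)\ge0$, even an adaptive one, and every $0<\epsilon<a$,*

$$\Pr\big(\operatorname{sgn}S(t)=\sigma\big)\ge\Big[\frac{(a-\epsilon)N}{N+1}\Big]^M\Big(1-\frac{8M\alpha t}{\epsilon^2}\Big). \tag{21}$$

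*Proof.* Let $y_i=(1-\sigma_iS_i/N)/2$ be the fraction of bosons on site $i$ that oppose $\sigma_i$. Stop the process when some $y_i$ first reaches or exceeds $a$. Since $a\le1/2$, before this time $\operatorname{sgn}S=\sigma$. Moreover,

$$-\sigma_iB_i(S)/N\ge g-2h\max_jy_j>0 .$$

So $\sigma_i\gamma_i\ge0$ at every temperature, and by (7) the drift of $y_i$ is at most $\alpha$. Its jumps have size $1/N$ and total rate at most $2\alpha K\le2\alpha N^2$. Its stopped martingale part therefore has variance at most $2\alpha t$.

We may assume $\alpha t\le\epsilon/2$, since otherwise (21) is trivial. If all $y_i(0)\le a-\epsilon$, stopping by time $t$ requires one of the $M$ martingales to reach $\epsilon/2$. By Doob's inequality, this has probability at most $8M\alpha t/\epsilon^2$. The first factor in (21) is a lower bound on the probability of the initial condition. ∎

If $\sigma$ is not a ground state, any schedules whose duration tends to zero as $N\to\infty$ have a limiting error probability of at least $a^M$. A single-spin annealer reaches any positive error in finite time. For target errors below $a^M$, the speedup of the original network is therefore bounded independently of $N$.

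An example is the two-site problem of Ref. [2], with $J_{12}=-10$ and $\lambda_i=-1/2$. Here $a=19/42$, so the limiting error exceeds 20%.

Theorem 6 concerns the first-order master equation of Ref. [3]. The simulations in Ref. [2] also include higher-order transitions, which we do not treat.

## 5. Learning and pattern completion

### 5.1. Learning

By Theorem 1, a learning rule for the discrete network can be used on the core without changing its weights or its temperature. We take the Hebbian matrix for $P$ patterns $\zeta^{(l)}\in\{-1,1\}^M$,

$$J_{ij}=-\frac1M\sum_{l=1}^P\zeta^{(l)}_i\zeta^{(l)}_j\quad(i\ne j),\qquad\lambda_i=0 .$$

Suppose that distinct patterns have overlaps $|\zeta^{(l)}\cdot\zeta^{(l')}|\le\omega M$. If $\sigma$ differs from $\zeta^{(1)}$ on at most $n$ sites, separating the term $l=1$ gives

$$-\zeta^{(1)}_iB_i(\sigma)\ge1-(P-1)\omega-\frac{P(2n+1)}{M}. \tag{22}$$

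We assume that the right-hand side is positive.

### 5.2. Pattern completion

Start from a probe in the core with $n\ge1$ errors, at zero temperature and with $U>h/4$. By (22), the correct spins never flip, and each incorrect spin flips once, at rate $2\alpha K$. The completion time is the maximum of $n$ independent exponential variables, with mean

$$t_{\rm recall}=\frac{2\Lambda_n}{\alpha(N+1)^2}. \tag{23}$$

Compare this with the fully polarized encoding of Ref. [3]. The argument of Theorem 5(a) shows that merely reversing the sign of one incorrect site takes a mean time of at least $\tau_N/2=\Lambda_N/[2\alpha(N+1)]$, under any control. This is consistent with the logarithmic correction to $1/N$ reported there. The recall (23) is faster by a factor of at least

$$\frac{(N+1)\Lambda_N}{4\Lambda_n}.$$

With detectors of resolution $W$, a single synchronous cycle of Theorem 5 completes the pattern, with error at most $\delta$, in the time $t_c$.

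## 6. Summary and conclusions

We have determined the largest speedup that first-order bosonic stimulation can give a BEC network. An on-site interaction makes the network reproduce the discrete stochastic Hopfield model with speedup $(N+1)^2/4$, and (19) fixes its relaxation time for every Ising instance. Feedback alone gives the continuous model with speedup $N^{2-\epsilon}$. Reading the spins at a larger amplitude reduces the speedup according to Table 1, in which the nearly linear behaviour of Ref. [3] appears as the slowest case.

These conclusions hold within the rate model (3). That model requires the bath and the feedback to respond faster than $1/\alpha K$, which will limit the useful $N$ in any experiment. The original network reaches the same rate whenever a site passes through $S_i=0$. If $\alpha$ must be reduced as $N$ grows, all times change by the same factor, and the gain over Ref. [3] is unaffected.

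Theorems 1, 2 and 5(b) also assume a fixed odd boson number and a controllable on-site potential, whereas Theorem 3 needs neither. Particle loss, feedback delay and coherent driving remain to be studied.
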